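\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Rey}{\mathrm{Re}}

\title{Negative energy spectra in the quasi-normal closure of isotropic turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Millionshchikov's quasi-normal closure of the Navier--Stokes equation always produces a negative energy spectrum at high Reynolds number. In three dimensions this holds for every nonzero initial spectrum with finite energy and finite integral scale, with an explicit Reynolds number threshold and a time bound independent of the viscosity. Moreover, the equation has no nonnegative approximate solutions. We also prove that every nonzero two dimensional spectrum with finite energy and enstrophy becomes negative when the viscosity is small. Ogura observed negative spectra in computations in 1962 and 1963, and our results show that they cannot be avoided by any choice of initial spectrum in these classes.
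\end{abstract}

\section{Introduction}

The moments of a random solution of the Navier--Stokes equation satisfy an infinite hierarchy, in which moments of order $n$ are driven by moments of order $n+1$. The classical way to close this hierarchy is the hypothesis of Millionshchikov \cite{Mil} that the fourth order cumulants of the velocity vanish. For a homogeneous, isotropic velocity field in dimension $d\in\{2,3\}$ that is initially Gaussian, the hypothesis gives a single equation for the energy spectrum $E(k,t)$, $k>0$. This is the quasi-normal equation of Proudman and Reid \cite{PR} and Tatsumi \cite{Tat}:
\begin{equation}\label{QN}
\partial_tE+2\nu k^2E=\Tr[E,E],\qquad E(\cdot,0)=E^0.
\end{equation}
Here $\nu>0$ is the viscosity, and the transfer term is
\begin{multline}\label{Transfer}
\Tr[F,G](k,t)=\int_0^t\iint_{\Delta_k}e^{-\nu(k^2+p^2+q^2)(t-\tau)}\,\Gamma_d(k,p,q)\\
\times G(q,\tau)\left(k^{d-1}F(p,\tau)-p^{d-1}F(k,\tau)\right)\diff p\diff q\diff\tau .
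\end{multline}
The set $\Delta_k$ consists of those $(p,q)$ for which $k,p,q$ are the sides of a triangle. If $x,y,z$ are the cosines of the angles opposite to $k,p,q$, then
\begin{equation}
\Gamma_3=\frac{xy+z^3}{q},\qquad
\Gamma_2=\frac{4}{\pi}\,\frac{k}{q}\,\frac{xy-z+2z^3}{\sqrt{1-x^2}}.
\end{equation}
See \cite{Les} for a derivation and \cite{FF} for the coefficients in general dimension.

The spectrum of any random velocity field is nonnegative, and a solution of \eqref{QN} with this property is called realizable. Whether solutions remain realizable is the basic consistency question for the closure.

We work in $X_d=L^1((0,\infty),w_d(k)\diff k)$, where
\begin{equation}
w_3(k)=1+k^{-1},\qquad w_2(k)=1+k^2 .
\end{equation}
A nonzero spectrum $E\geq0$ belongs to $X_3$ when its energy and integral scale are finite, and to $X_2$ when its energy and enstrophy are finite. The equation is locally wellposed in these spaces.

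\begin{theorem}\label{WP}
Let $d\in\{2,3\}$, $\nu>0$, and $E^0\in X_d$. Then \eqref{QN} has a unique maximal solution $E\in C([0,T_{max});X_d)$. If $T_{max}<+\infty$, then
\begin{equation}\label{Criterion}
\int_0^{T_{max}}\|E(\cdot,t)\|_{L^1}\diff t=+\infty .
\end{equation}
\end{theorem}

Given a nonzero $E^0\in X_3$ with $E^0\geq0$, set
\begin{equation}
\En_0=\int_0^\infty E^0\diff k,\qquad A_0=\int_0^\infty\frac{E^0}{k}\diff k,
\end{equation}
and let $K>0$ be the unique wavenumber such that
\begin{equation}\label{DefK}
\int_0^\infty\frac{K^2}{K^2+k^2}E^0\diff k=\frac{\En_0}{2}.
\end{equation}
We define the turnover time, the Reynolds number, and a shape factor by
\begin{equation}
t_0=\frac{1}{K\sqrt{\En_0}},\qquad
\Rey=\frac{\sqrt{\En_0}}{\nu K},\qquad
\Lambda=\frac{KA_0}{\En_0}.
\end{equation}
Since $K^2/(K^2+k^2)\leq K/(2k)$, we always have $\Lambda\geq1$. Our main result is that every such spectrum loses realizability once the Reynolds number is large.

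\begin{theorem}\label{Main3}
Let $d=3$, and let $E^0\in X_3$ be nonnegative and not identically zero. Suppose that
\begin{equation}\label{Threshold}
\Rey\geq10^4\Lambda^2 .
\end{equation}
Then there is a time $t<T_{max}$, with
\begin{equation}\label{DefT}
t\leq T:=5000\,\Lambda^2t_0,
\end{equation}
at which the solution of \eqref{QN} is negative on a set of wavenumbers of positive measure.
\end{theorem}

No small correction to the equation can repair this, however small the viscosity is.

\begin{theorem}\label{Robust}
Let $E^0$, $\nu$, and $T$ be as in Theorem \ref{Main3}. Suppose that $E\in C([0,T];X_3)$ is nonnegative and solves
\begin{equation}\label{QNR}
\partial_tE+2\nu k^2E=\Tr[E,E]+R,\qquad E(\cdot,0)=E^0,
\end{equation}
with $R\in L^1([0,T];X_3)$. Then
\begin{equation}
\int_0^T\int_0^\infty\left(1+\frac Kk\right)|R(k,t)|\diff k\diff t>\frac{\En_0}{100}.
\end{equation}
\end{theorem}

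Realizability also fails in two dimensions, where the energy moves in the opposite direction.

\begin{theorem}\label{Main2}
Let $d=2$, and let $E^0\in X_2$ be nonnegative and not identically zero. There exist $T,\nu_0>0$, depending only on $E^0$, with the following property. For every $0<\nu\leq\nu_0$ there is a time $t\leq T$, $t<T_{max}$, at which the solution of \eqref{QN} is negative on a set of wavenumbers of positive measure.
\end{theorem}

\subsection{Discussion of results}

Negative spectra were discovered by numerical integration from particular initial data. Ogura found them in two dimensions \cite{Og2} and in three dimensions \cite{Og3}, and O'Brien and Francis found them for a passive scalar \cite{OF}. These computations are the closest earlier work, and they led to the abandonment of the closure; see \cite{MY,Les}. Kraichnan showed that discarding cumulants gives unphysical results for exactly solvable stochastic models \cite{Kra}. Orszag attributed the failure to the excessive memory of the triple correlations, and proposed eddy damping and Markovianization as remedies \cite{Ors}. Realizability has remained a design requirement for closures since then; see for example Bowman, Krommes, and Ottaviani \cite{BKO}. To our knowledge, it had not been proved that solutions of \eqref{QN} become negative, nor decided whether some initial spectra remain realizable at all Reynolds numbers.

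Two exact results are known for $\nu=0$ and $d=3$. Proudman and Reid \cite{PR} showed that the enstrophy $Z=\int k^2E\diff k$ satisfies
\begin{equation}\label{PRidentity}
Z''=\tfrac23Z^2,
\end{equation}
and so becomes infinite in finite time. The skewness that they obtain eventually violates an inequality of Betchov between third and fourth moments \cite{Bet}. Neither fact determines the sign of $E$. Moreover, the inviscid solution may reach its singular time before the spectrum changes sign, so we cannot treat the viscous problem as a perturbation of the inviscid one.

We use instead the moment $A(t)=\int k^{-1}E\diff k$. Like Proudman and Reid, we symmetrize the triad interaction. The new ingredient is Proposition \ref{KeyProp}, which shows that the symmetrized kernel for $A$ is strictly negative for every pair of wavenumbers, every viscosity, and every time lag. As long as $E\geq0$, the interactions during the first turnover time therefore continue to drain $A$ at a fixed rate until viscosity erases their memory. At high Reynolds number $A$ is exhausted first. This makes Orszag's explanation quantitative. The last step, in which a positive moment is forced through zero, is the familiar virial argument, as in Glassey \cite{Gla}. The monotonicity of $A$ is different from the $H$ theorem of Carnevale, Frisch, and Salmon \cite{CFS}, which concerns an entropy for truncated Markovian closures.

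\begin{remark}
The spectrum of an isotropic ensemble of Navier--Stokes solutions with Gaussian data is nonnegative. Provided the moment equations hold, it satisfies \eqref{QNR}, with $R$ the contribution of the fourth order cumulants. For any such ensemble with the regularity in Theorem \ref{Robust}, we obtain a lower bound on that contribution which is uniform as $\nu\to0$. We do not construct such ensembles here.
\end{remark}

\begin{remark}
Our constants are not optimized, and Ogura saw negative spectra at far lower Reynolds numbers than \eqref{Threshold} requires. We do not locate the wavenumbers at which $E<0$, and we make no claim about low Reynolds numbers. On the other hand, \eqref{Threshold} involves only large scale quantities. Theorem \ref{Main3} therefore applies uniformly to data with an arbitrarily long inertial range, including data with infinite enstrophy.
\end{remark}

\subsection{Organization}

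Section \ref{SecDef} contains the notation and the lemmas on triad geometry and viscous memory. In Section \ref{SecWP} we prove Theorem \ref{WP} and derive the identity satisfied by moments of the spectrum. Theorems \ref{Main3} and \ref{Robust} are proved in Section \ref{Sec3}, and Theorem \ref{Main2} in Section \ref{Sec2}.

\section{Definitions, notation, and key lemmas}\label{SecDef}

We write $X=X_d$ and $w=w_d$ when the dimension is clear, and note that $\|F\|_{L^1}\leq\|F\|_X$. Integrals over wavenumbers run over $(0,\infty)$ unless stated otherwise. For $p,q>0$ we put
\[
M=\max(p,q),\qquad m=\min(p,q).
\]

\begin{definition}
For fixed $p,q>0$, parametrize the third side of a triangle by
\begin{equation}
k^2=p^2+q^2+2pq\mu,\qquad -1<\mu<1 .
\end{equation}
We denote by $\av{f}$ the average of $f$ with respect to the probability measure proportional to $(1-\mu^2)^{\frac{d-1}{2}}\diff\mu$. We also set
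\begin{equation}
W(k,p,q)=\frac{(k^2-q^2)(p^2-q^2)}{k^2}+(d-2)p^2,\qquad \kappa_3=\frac13,\qquad\kappa_2=1 .
\end{equation}
\end{definition}

The following form of the coefficients is classical; compare \cite{FF}.

\begin{lemma}\label{Triad}
The coefficient $\Gamma_d$ is symmetric in $k$ and $p$, and
\begin{equation}\label{ChangeVar}
\int_{|p-q|}^{p+q}\Gamma_d(k,p,q)k^{d-1}f(k)\diff k=2\kappa_d\av{W(k,p,q)f(k)}.
\end{equation}
The same formula holds with $|\Gamma_d|$ and $|W|$ in place of $\Gamma_d$ and $W$.
\end{lemma}

\begin{proof}
By the law of sines, the angles opposite to $k,p,q$ have sines $\sigma k,\sigma p,\sigma q$, where $\sigma$ is symmetric in the three sides. Hence $xy+z=\sigma^2kp$ and $1-z^2=\sigma^2q^2$, so that
\[
xy+z^3=\sigma^2(kp-zq^2),\qquad xy-z+2z^3=\sigma^2(kp-2zq^2).
\]
Substituting $2kpz=k^2+p^2-q^2$, we obtain
\[
\Gamma_d=\gamma_d\,\sigma^{d-1}\,\frac{(k^2-q^2)(p^2-q^2)+(d-2)k^2p^2}{kpq},
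\qquad\gamma_3=\frac12,\quad\gamma_2=\frac4\pi .
\]
This is symmetric in $k$ and $p$. To obtain \eqref{ChangeVar}, use $\sigma k=\sqrt{1-\mu^2}$, $k\diff k=pq\diff\mu$, and $\gamma_d\int_{-1}^1(1-\mu^2)^{\frac{d-1}{2}}\diff\mu=2\kappa_d$.
\end{proof}

\begin{lemma}\label{Means}
Let $q\leq p$ and $b=q^2/p^2$. In both dimensions $\av{\mu}=0$, so $\av{k^2}=p^2+q^2$. If $d=3$, then
\begin{equation}
\begin{gathered}
\av{k^{-3}}=\frac1{p^3},\qquad
\av{k^{-1}}=\frac1p\left(1-\frac b5\right),\qquad
\av{k}=p\left(1+\frac{2b}5-\frac{b^2}{35}\right),\\
1-\frac b4\leq p^2\av{k^{-2}}\leq1 .
\end{gathered}
\end{equation}
If $d=2$, then
\begin{equation}
\av{k^{-2}}=\frac1{p^2},\qquad\av{k^{-1}}\leq\frac1p\left(1-\frac b8\right).
\end{equation}
In both dimensions,
\begin{equation}\label{Variance}
\av{\frac{p^2-k^2}{k^2}}\leq0,\qquad\av{\frac{(p^2-k^2)^2}{k^2}}\leq q^2 .
\end{equation}
\end{lemma}

\begin{proof}
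The quantity $\av{k^\alpha}$ is the mean of $|\zeta|^\alpha$ over a sphere of radius $q$ in $\mathbb{R}^{d+2}$ whose center lies at distance $p$ from the origin. Pizzetti's expansion of a spherical mean in powers of the Laplacian, together with $\Delta|\zeta|^\alpha=\alpha(\alpha+d)|\zeta|^{\alpha-2}$, gives for $q<p$
\[
\av{k^\alpha}=p^\alpha\sum_{j=0}^\infty
\frac{\left(-\frac\alpha2\right)_j\left(-\frac{\alpha+d}2\right)_j}{\left(\frac d2+1\right)_j\,j!}\,b^j,
\]
where $(\cdot)_j$ is the rising factorial. For $\alpha\geq-d$ the mean is continuous up to $q=p$ by dominated convergence, since $k^2\geq2pq(1+\mu)$.

The four equalities are cases in which the series terminates. For $(d,\alpha)=(3,-2)$ and $(2,-1)$, every coefficient with $j\geq1$ is negative. In the second case the first of these is $-\frac18$, which gives the stated bound. In the first case $p^2\av{k^{-2}}$ is a concave, decreasing function of $b$. It equals $1$ at $b=0$ and $\frac38\int_{-1}^1(1-\mu)\diff\mu=\frac34$ at $b=1$, so it lies above $1-\frac b4$.

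Finally, \eqref{Variance} follows by expanding and using $p^2\av{k^{-2}}\leq1$.
\end{proof}

\begin{corollary}\label{WBound}
For all $p,q>0$,
\begin{equation}
\av{|W(k,p,q)|}\leq3M^2,\qquad
\av{|W(k,p,q)|\,(w(k)+w(p))}\leq9M^2(w(p)+w(q)).
\end{equation}
\end{corollary}

\begin{proof}
We have $|W|\leq2M^2+M^4k^{-2}$, so the first bound follows from Lemma \ref{Means}. For $d=3$ the same lemma gives $\av{|W|k^{-1}}\leq3M\leq3M^2/p$. For $d=2$ we use $w(k)\leq2(w(p)+w(q))$. These give the second bound.
\end{proof}

The viscosity will enter through one function.

\begin{definition}
For $s,\xi>0$, let
\begin{equation}
\Theta_s(\xi)=\int_0^se^{-\nu\xi s'}\diff s'=\frac{1-e^{-\nu\xi s}}{\nu\xi}.
\end{equation}
When $s,p,q$ are fixed, we abbreviate
\[
\Theta=\Theta_s(k^2+p^2+q^2),\qquad\Theta_*=\Theta_s(2p^2+q^2).
\]
\end{definition}

\begin{lemma}\label{Memory}
The function $\Theta_s$ is positive, decreasing, and convex, and $\xi\Theta_s(\xi)$ is increasing. Furthermore,
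\begin{equation}\label{ThetaBounds}
\frac{s}{1+\nu s\xi}\leq\Theta_s(\xi)\leq\min\left(s,\frac1{\nu\xi}\right),\qquad
|\Theta_s'(\xi)|\leq\sqrt{\frac\nu\xi}\,s^{\frac32},
\end{equation}
and
\begin{equation}\label{Bias}
(p^2-k^2)\Theta\leq\Theta_*\left((p^2-k^2)+\frac{(p^2-k^2)^2}{k^2+p^2+q^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
The monotonicity, the convexity, and the upper bound on $\Theta_s$ can be read from the definition. The lower bound follows from $e^{-u}\leq(1+u)^{-1}$, and the derivative bound from $e^{-u}\leq u^{-1/2}$. Now let $\xi=k^2+p^2+q^2$ and $\xi_*=2p^2+q^2$. Monotonicity gives $(\xi_*-\xi)(\xi\Theta-\xi_*\Theta_*)\leq0$, and dividing by $\xi$ yields \eqref{Bias}.
\end{proof}

\section{Local wellposedness}\label{SecWP}

By a solution of \eqref{QNR} we mean a function $E\in C([0,T];X)$ such that
\begin{equation}\label{Mild}
E(\cdot,t)=e^{-2\nu k^2t}E^0+\int_0^te^{-2\nu k^2(t-t')}\left(\Tr[E,E]+R\right)(\cdot,t')\diff t' .
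\end{equation}
Solutions of \eqref{QN} are the case $R=0$. The next estimate shows that the right side is well defined and continuous in $t$.

\begin{lemma}\label{Bilinear}
For all $F,G\in C([0,T];X)$ and $0\leq t\leq T$,
\begin{equation}
\int_0^t\|\Tr[F,G](\cdot,t')\|_X\diff t'
\leq\frac{18}{\nu}\int_0^t\left(\|F\|_X\|G\|_{L^1}+\|F\|_{L^1}\|G\|_X\right)\diff\tau .
\end{equation}
\end{lemma}

\begin{proof}
Take absolute values in both terms of \eqref{Transfer}, and exchange the names $k$ and $p$ in the second. Integrating the exponential in $t'$ gives $\Theta_{t-\tau}(k^2+p^2+q^2)\leq(\nu M^2)^{-1}$. By Lemma \ref{Triad}, the left side is therefore at most
\[
\frac{2\kappa_d}{\nu}\int_0^t\iint\frac{\av{|W|(w(k)+w(p))}}{M^2}\,|F(p,\tau)||G(q,\tau)|\diff p\diff q\diff\tau .
\]
Corollary \ref{WBound} and $\kappa_d\leq1$ give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WP}]
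Fix $\rho>\|E^0\|_X$. Let $\Pi F=\min(1,\rho/\|F\|_X)F$, which is $2$-Lipschitz on $X$. Let $\Phi(E)$ be the right side of \eqref{Mild}, with $R=0$ and with $\Tr[E,E]$ replaced by $\Tr[\Pi E,\Pi E]$. By Lemma \ref{Bilinear},
\[
\|\Phi(E)(t)-\Phi(F)(t)\|_X\leq\frac{144\rho}{\nu}\int_0^t\|E-F\|_X\diff\tau .
\]
On any bounded interval, $\Phi$ is thus a contraction for the norm $\sup_te^{-\beta t}\|E(t)\|_X$ with $\beta>144\rho/\nu$. It has a unique fixed point $E_\rho\in C([0,\infty);X)$.

The function $E_\rho$ solves \eqref{QN} until its norm first reaches $\rho$. Conversely, any solution of \eqref{QN} agrees with $E_\rho$ for as long as its norm is at most $\rho$. Letting $\rho\to\infty$, we obtain a unique maximal solution, whose norm is unbounded if $T_{max}<+\infty$. Lemma \ref{Bilinear} and Gr\"onwall's inequality give
\[
\|E(\cdot,t)\|_X\leq\|E^0\|_X\exp\left(\frac{36}{\nu}\int_0^t\|E(\cdot,\tau)\|_{L^1}\diff\tau\right),
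\]
which proves \eqref{Criterion}.
\end{proof}

For a function $\psi$ on $(0,\infty)$, define the symmetrized kernel
\begin{equation}
H_\psi=W(k,p,q)(\psi(k)-\psi(p))+W(k,q,p)(\psi(k)-\psi(q)).
\end{equation}
It is symmetric in $p$ and $q$, so it is enough to estimate it when $q\leq p$. We will use it in the form
\begin{equation}\label{Split}
H_\psi=V\,(\psi(k)-\psi(p))+U\,(\psi(p)-\psi(q)),
\end{equation}
where
\begin{align}
V&=W(k,p,q)+W(k,q,p)=(d-2)(p^2+q^2)+\frac{(p^2-q^2)^2}{k^2}\geq0,\label{DefV}\\
U&=W(k,q,p)=(d-2)q^2+(p^2-q^2)\,\frac{p^2-k^2}{k^2}.\label{DefU}
\end{align}

\begin{proposition}\label{MomentID}
Let $E\in C([0,T];X)$ solve \eqref{QNR} with $R\in L^1([0,T];X)$, and let $\psi$ be measurable with $|\psi|\leq Cw$. Then for $0\leq t\leq T$,
\begin{multline}\label{Weak}
\int\psi E(k,t)\diff k+2\nu\int_0^t\!\int k^2\psi E\diff k\diff\tau
=\int\psi E^0\diff k+\int_0^t\!\int\psi R\diff k\diff\tau\\
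+\kappa_d\int_0^t\iint\av{\Theta H_\psi}E(p,\tau)E(q,\tau)\diff p\diff q\diff\tau,
\end{multline}
where $\Theta$ is taken with $s=t-\tau$.
\end{proposition}

\begin{proof}
Let $f=\Tr[E,E]+R\in L^1([0,T];X)$. For almost every $k$, formula \eqref{Mild} says that $\partial_tE+2\nu k^2E=f$. In particular
\[
2\nu k^2\int_0^t|E|\diff\tau\leq|E^0|+\int_0^t|f|\diff\tau .
\]
We may therefore multiply the equation by $\psi$ and integrate in $k$ and $t$.

The integral of $\psi\Tr[E,E]$ converges absolutely by the proof of Lemma \ref{Bilinear}. The same exchange of $k$ and $p$, followed by \eqref{ChangeVar}, shows that it equals
\[
2\kappa_d\int_0^t\iint\av{\Theta\,W(k,p,q)(\psi(k)-\psi(p))}E(p,\tau)E(q,\tau)\diff p\diff q\diff\tau .
\]
Averaging this expression with the one obtained by exchanging $p$ and $q$ gives \eqref{Weak}.
\end{proof}

\begin{corollary}\label{Continue}
Let $E$ be the maximal solution of \eqref{QN}, and let $T>0$. If $E(\cdot,t)\geq0$ for all $t\in[0,T]\cap[0,T_{max})$, then $T_{max}>T$.
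\end{corollary}

\begin{proof}
Since $H_1=0$, taking $\psi=1$ in \eqref{Weak} gives $\|E(\cdot,t)\|_{L^1}\leq\|E^0\|_{L^1}$ at these times. Hence \eqref{Criterion} rules out $T_{max}\leq T$.
\end{proof}

\begin{remark}
For $\psi=k^2$ we have
\begin{equation}\label{Hk2}
H_{k^2}=2(d-2)\left(p^2q^2+pq(p^2+q^2)\mu\right).
\end{equation}
For $d=3$ and $\nu=0$, where $\Theta=s$, identity \eqref{Weak} formally reduces to \eqref{PRidentity}. For $d=2$, the transfer term conserves the enstrophy.
\end{remark}

\section{Three dimensional spectra}\label{Sec3}

Throughout this section $d=3$. We start with the sign of the kernel for $\psi=1/k$. The function $H_{1/k}$ takes both signs, and the factor $\Theta$ gives extra weight to small $k$, where $\psi$ is largest. The content of the proposition is that this bias never reverses the sign of the average.

\begin{proposition}\label{KeyProp}
For all $\nu,s,p,q>0$,
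\begin{equation}
\av{\Theta H_{1/k}}\leq-\frac{m}{12}\,\Theta_s(2M^2+m^2).
\end{equation}
\end{proposition}

\begin{proof}
The kernel $H_{1/k}$ is symmetric and homogeneous of degree one, and a dilation of the wavenumbers only changes the value of $\nu$ in $\Theta$. We may therefore assume that $q\leq p=1$. Put $b=q^2$ and $h=\av{k^{-2}}$, so that $1-h\leq b/4$. By \eqref{Split},
\begin{equation}\label{TwoTerms}
\av{\Theta H_{1/k}}=\av{\Theta V\,\frac{1-k}{k}}-\frac{1-q}{q}\av{\Theta U}.
\end{equation}

We first bound the term containing $V$. Let $\lambda=\frac54-\frac b2$. For $0\leq b\leq1$,
\[
4\lambda\left(\lambda(1+b)-1\right)-1=\tfrac14\left(1+b(13-16b+4b^2)\right)>0 .
\]
The quadratic $\lambda(1+b+k^2)-(1+k)$ therefore has negative discriminant, and is positive for all $k$. Dividing \eqref{Bias} by $1+k$, we conclude that
\begin{equation}\label{Majorant}
(1-k)\Theta\leq\Theta_*\left((1-k)+\lambda(1-k)^2\right).
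\end{equation}
Since $V=1+b+(1-b)^2k^{-2}$, Lemma \ref{Means} gives
\begin{align*}
\av{V\frac{1-k}{k}}&=-(1+b)\frac b5+(1-b)^2(1-h),\\
\av{V\frac{(1-k)^2}{k}}&=(1+b)\left(\frac b5-\frac{b^2}{35}\right)+(1-b)^2\left(2(1-h)-\frac b5\right).
\end{align*}
Multiply \eqref{Majorant} by $V/k\geq0$ and take the average. Using $1-h\leq b/4$, we find
\begin{align}
\frac1{\Theta_*}\av{\Theta V\frac{1-k}{k}}
&\leq b\left(\frac{(1+b)(7-19b+2b^2)}{140}+(1-b)^2\left(\frac14+\frac{3\lambda}{10}\right)\right)\notag\\
&\leq b\left(\frac{7-12b-15b^2}{140}+\frac58(1-b)^2\right).\label{FirstTerm}
\end{align}

We next bound the term containing $U=b+(1-b)(k^{-2}-1)$. Both $U$ and $\Theta$ are nonincreasing functions of $\mu$, so Chebyshev's integral inequality gives $\av{\Theta U}\geq\av\Theta\av U$. Here
\[
\av U=b-(1-b)(1-h)\geq\frac{b(3+b)}{4}.
\]
By Jensen's inequality and the monotonicity of $\xi\Theta_s(\xi)$,
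\[
\av\Theta\geq\Theta_s(2+2b)\geq\frac{2+b}{2+2b}\,\Theta_* .
\]
Since $5(2+b)(3+b)-28(1+b)=2-3b+5b^2>0$, it follows that
\begin{equation}\label{SecondTerm}
\av{\Theta U}\geq\frac{(2+b)(3+b)}{8(1+b)}\,b\,\Theta_*\geq\frac7{10}\,b\,\Theta_* .
\end{equation}

Combining \eqref{TwoTerms}, \eqref{FirstTerm}, and \eqref{SecondTerm}, we obtain
\begin{equation}\label{Poly}
\frac{\av{\Theta H_{1/k}}}{q\,\Theta_*}\leq
\frac{7q-12q^3-15q^5}{140}+\frac58\,q(1-q^2)^2-\frac7{10}(1-q).
\end{equation}
The inequality of arithmetic and geometric means gives
\[
(1-q^2)(q+q^2)\leq\tfrac18(2+q-q^2)^2\leq\tfrac{81}{128},
\]
so the middle term in \eqref{Poly} is at most $\frac25(1-q)$. The same inequality gives
\[
12q^3+10\geq3\cdot300^{\frac13}q\geq20q,\qquad
15q^5+15\geq75\cdot4^{-\frac45}q\geq24q .
\]
The right side of \eqref{Poly} is therefore at most
\[
\frac{49q-12q^3-15q^5-42}{140}\leq\frac{5q-17}{140}\leq-\frac3{35}<-\frac1{12}.\qedhere
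\]
\end{proof}

To use this sign, we must know that some energy stays at large scales for a fixed time. Let
\begin{equation}
\chi(k)=\frac{K^2}{K^2+k^2}.
\end{equation}

\begin{lemma}\label{LowPass}
For all $\nu,s,p,q>0$, we have $\av{\Theta H_\chi}\geq-4sK^2$.
\end{lemma}

\begin{proof}
Assume that $q\leq p$. By \eqref{Split},
\[
-H_\chi=V(\chi(p)-\chi(k))+U(\chi(q)-\chi(p)).
\]
We have $\chi(p)-\chi(k)\leq K^2/p^2$ and
\[
\av V\leq p^2+q^2+\frac{(p^2-q^2)^2}{p^2}\leq2p^2 .
\]
Since $V\geq0$ and $\Theta\leq s$, the first term contributes at most $2sK^2$ to $-\av{\Theta H_\chi}$.

For the second term, \eqref{Bias} and \eqref{Variance} give
\[
\av{\Theta\,\frac{p^2-k^2}{k^2}}
\leq\Theta_*\left(\av{\frac{p^2-k^2}{k^2}}+\frac1{p^2}\av{\frac{(p^2-k^2)^2}{k^2}}\right)
\leq\frac{sq^2}{p^2}.
\]
Hence $\av{\Theta U}\leq2sq^2$ by \eqref{DefU}. Because $0\leq\chi(q)-\chi(p)\leq K^2/q^2$, this term also contributes at most $2sK^2$.
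\end{proof}

We can now prove the two results in three dimensions.

\begin{proof}[Proof of Theorem \ref{Robust}]
Suppose, for a contradiction, that
\begin{equation}\label{SmallR}
\int_0^T\!\int\left(1+\frac Kk\right)|R|\diff k\diff t\leq\frac{\En_0}{100}.
\end{equation}
Define the nonnegative quantities
\[
\En(t)=\int E\diff k,\qquad A(t)=\int\frac Ek\diff k,\qquad e(t)=\int\chi E\diff k .
\]
Taking $\psi=1$ in \eqref{Weak} gives $\En(t)\leq1.01\,\En_0$ on $[0,T]$.

Next take $\psi=\chi$. Using \eqref{DefK}, Lemma \ref{LowPass}, and $k^2\chi\leq K^2$, we get
\[
e(t)\geq\frac{\En_0}2-\frac{\En_0}{100}-2\nu K^2t\,(1.01\,\En_0)-\frac23K^2t^2(1.01\,\En_0)^2 .
\]
If $t\leq t_0/2$, then $2\nu K^2t\leq\Rey^{-1}\leq10^{-4}$ and $K^2t^2\En_0\leq\frac14$. Thus $e(t)\geq0.319\,\En_0$, and so
\begin{equation}\label{eLower}
e(t)^3\geq\frac{\En_0^3}{31}\qquad\text{for }0\leq t\leq\frac{t_0}2 .
\end{equation}

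Finally take $\psi=1/k$. By \eqref{SmallR}, the source contributes at most $\En_0/(100K)\leq A_0/100$, since $\Lambda\geq1$. The viscous term on the left of \eqref{Weak} is nonnegative. Proposition \ref{KeyProp} therefore yields
\begin{equation}\label{Drain}
A(t)\leq1.01A_0-\frac1{36}\int_0^t\iint m\,\Theta_{t-\tau}(2M^2+m^2)E(p,\tau)E(q,\tau)\diff p\diff q\diff\tau .
\end{equation}
In particular $A(t)\leq1.01A_0$ on $[0,T]$.

The hypothesis \eqref{Threshold} says precisely that $2\nu K^2T\leq1$. For $s\leq T$, the lower bound in \eqref{ThetaBounds} then gives
\[
\Theta_s(2M^2+m^2)\geq\frac{s}{1+(p^2+q^2)/K^2}\geq s\,\chi(p)\chi(q).
\]
By the Cauchy--Schwarz inequality and $m^{-1}\leq p^{-1}+q^{-1}$, at each time we have
\[
e^4\leq2Ae\iint m\,\chi(p)\chi(q)E(p)E(q)\diff p\diff q .
\]
We insert these two bounds into \eqref{Drain} with $t=T$, keep only the times $\tau\leq t_0/2$, and apply \eqref{eLower}. This gives
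\[
A(T)\leq1.01A_0-\frac{\En_0^3}{72\cdot31\cdot1.01A_0}\int_0^{t_0/2}(T-\tau)\diff\tau .
\]
The last integral is at least $\frac12\cdot4999\,\Lambda^2t_0^2$, and $\Lambda^2t_0^2\En_0^3=A_0^2$. Hence
\[
A(T)\leq\left(1.01-\frac{4999}{144\cdot31\cdot1.01}\right)A_0<0,
\]
because the fraction exceeds $1.1$. This contradicts $E(\cdot,T)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Suppose that $E(\cdot,t)\geq0$ almost everywhere for every $t\leq T$ with $t<T_{max}$. By Corollary \ref{Continue}, the solution exists on all of $[0,T]$. It is then a nonnegative solution of \eqref{QNR} with $R=0$, which Theorem \ref{Robust} excludes.
\end{proof}

\section{Two dimensional spectra}\label{Sec2}

In this section $d=2$, and the moment that is drained is $J(t)=\int kE\diff k$. The viscous bias now leaves an error of the unfavorable sign, which we control with the enstrophy.

\begin{proposition}\label{Key2}
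For all $\nu,s,p,q>0$,
\begin{equation}
\av{\Theta H_k}\leq-g(p,q)\,\Theta_s(6M^2)+\frac12\sqrt\nu\,s^{\frac32}p^2q^2,
\qquad g(p,q)=\frac{(p^2-q^2)^2m^2}{8M^3}.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $q\leq p$. From \eqref{Split}--\eqref{DefU},
\[
H_k=-\frac{(p^2-q^2)(p-q)(k-p)(k-q)}{k^2}.
\]
The identity $2p(k-p)(k-q)=(p-q)(k^2-p^2)+(p+q)(k-p)^2$ turns this into
\begin{equation}\label{Split2}
H_k=\frac{(p^2-q^2)(p-q)^2}{2p}\cdot\frac{p^2-k^2}{k^2}-\frac{(p^2-q^2)^2}{2p}\cdot\frac{(k-p)^2}{k^2}.
\end{equation}

By Lemma \ref{Means}, $(p^2-k^2)/k^2$ has average zero. The arguments of $\Theta$ and $\Theta_*$ both exceed $p^2$, so \eqref{ThetaBounds} gives
\[
|\Theta-\Theta_*|\leq\frac{\sqrt\nu\,s^{3/2}}{p}\,|p^2-k^2| .
\]
Together with \eqref{Variance}, this shows that
\[
\av{\Theta\,\frac{p^2-k^2}{k^2}}=\av{(\Theta-\Theta_*)\frac{p^2-k^2}{k^2}}\leq\sqrt\nu\,s^{\frac32}\,\frac{q^2}{p}.
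\]
The coefficient of this term in \eqref{Split2} lies between $0$ and $p^3/2$, which gives the stated error.

For the other term, $k^2+p^2+q^2\leq6p^2$ implies $\Theta\geq\Theta_s(6p^2)$. Lemma \ref{Means} gives
\[
\av{\frac{(k-p)^2}{k^2}}=2-2p\av{k^{-1}}\geq\frac{q^2}{4p^2},
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $\En_0=\int E^0\diff k$, $Z_0=\int k^2E^0\diff k$, and $J_0=\int kE^0\diff k$. Since $E^0$ is a nonzero integrable function, there are disjoint compact intervals $I_1,I_2\subset(0,\infty)$ and $\eta>0$ such that
\[
\int_{I_j}E^0\diff k\geq2\eta,\qquad j=1,2 .
\]
Let $L=\max(I_1\cup I_2)$, and let $g_0>0$ be the minimum of $g$ on $I_1\times I_2$. Choose $t_1>0$ with
\[
2Z_0t_1+6\En_0Z_0t_1^2\leq\eta,
\]
and set
\[
\delta=\frac{g_0\eta^2t_1}{4},\qquad T=\max\left(2t_1,\frac{3J_0}{\delta}\right).
\]
Finally, choose $0<\nu_0\leq1$ so small that
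\[
6\nu_0L^2T\leq1,\qquad\tfrac15\sqrt{\nu_0}\,Z_0^2T^{\frac52}\leq J_0 .
\]
All of these quantities depend only on $E^0$.

Let $\nu\leq\nu_0$, and suppose that $E(\cdot,t)\geq0$ for all $t\leq T$ with $t<T_{max}$. By Corollary \ref{Continue}, $T_{max}>T$. Taking $\psi=1$ and $\psi=k^2$ in \eqref{Weak}, and using \eqref{Hk2}, we see that the energy and enstrophy are at most $\En_0$ and $Z_0$ on $[0,T]$.

Let $\psi$ be the indicator function of $I_j$. Corollary \ref{WBound} gives $|\av{\Theta H_\psi}|\leq6s(p^2+q^2)$. For $t\leq t_1$, identity \eqref{Weak} therefore implies
\[
\int_{I_j}E(k,t)\diff k\geq2\eta-2\nu Z_0t-6\En_0Z_0t^2\geq\eta .
\]

Now take $\psi=k$ and $t=T$ in \eqref{Weak}, and apply Proposition \ref{Key2}. In the negative term we keep only $\tau\leq t_1$ and $(p,q)\in I_1\times I_2$. On this set \eqref{ThetaBounds} gives $\Theta_{T-\tau}(6M^2)\geq(T-\tau)/2\geq T/4$. Hence
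\[
J(T)\leq J_0+\frac15\sqrt\nu\,Z_0^2T^{\frac52}-\delta T\leq2J_0-3J_0<0 .
\]
This contradicts $E(\cdot,T)\geq0$.
\end{proof}

\end{document}
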